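\documentclass{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{Def}[thm]{Definition}
\newtheorem{rmk}{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\norm}[1]{\left\lVert#1\right\rVert}
\DeclareMathOperator{\mdim}{mdim}
\DeclareMathOperator{\Widim}{Widim}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\title{From special Lagrangian necks to infinite mean dimension}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
We prove that for $n\geq 3$ the special Lagrangian subvarieties of $\C^n$ with volume at most $d(n)$ in every unit ball form a space of infinite mean dimension under translations. Gromov proved finiteness for complex subvarieties with bounded local volume, and raised the same problem for minimal subvarieties. The answer is therefore negative, already for smooth, connected, embedded, area-minimizing $3$-folds in Euclidean $\R^6$. The proof glues flat tori along a balanced graph whose number of loops grows exponentially in the number of tori.
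\end{abstract}

\section{Introduction}\label{sec:intro}

Let $\omega$ be the standard K\"ahler form on $\C^n$, and let $\Omega=dz_1\wedge\dots\wedge dz_n$. An $n$-dimensional submanifold $L$ is special Lagrangian when
\[
\omega|_L=0,\qquad \im\Omega|_L=0 .
\]
We orient it so that it is calibrated by $\re\Omega$, and it is then area-minimizing \cite{HL}. A special Lagrangian \emph{subvariety} is the support of a locally integral cycle calibrated by $\re\Omega$. Let $\mathcal S_n(d)$ be the set of those subvarieties for which the cycle has mass at most $d$ in every open unit ball. With the topology of Hausdorff convergence on compact sets, $\mathcal S_n(d)$ is a compact metrizable space, on which $\C^n$ acts by translations.

Gromov \cite{Gromov} introduced the mean dimension to measure such spaces. It counts the parameters of a subvariety per unit of ambient volume. In \cite[\S0.6]{Gromov} he proposed that the mean dimension should be finite for locally bounded classes of subvarieties satisfying an elliptic equation, such as minimal or complex subvarieties, and he proved this for complex subvarieties with bounded volume in unit balls. After a hyperk\"ahler rotation, his theorem says that $\mdim\mathcal S_2(d)<\infty$ for all $d$.

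We show that finiteness fails in every higher dimension.

\begin{thm}\label{thm:main}
For every $n\geq3$ there is a constant $d=d(n)$ such that
\[
\mdim\mathcal S_n(d)=\infty .
\]
More precisely, $\mathcal S_n(d)$ has compact invariant subsets of arbitrarily large mean dimension, all of whose members are smooth, connected and properly immersed. For $n=3$ they can be taken embedded.
\end{thm}

\begin{cor}\label{cor:codim}
Let $n\geq 3$ and $m\geq 2n$. For large $d$, the area-minimizing $n$-dimensional subvarieties of $\R^m$ with volume at most $d$ in every unit ball form a space of infinite mean dimension. The same holds for associative subvarieties of $\R^7$ and Cayley subvarieties of $\R^8$.
\end{cor}

The closest earlier works are those of Tsukamoto \cite{Ts09} and Matsuo--Tsukamoto \cite{MT}. They bound the mean dimension from below, for Brody curves and for instantons respectively, by deforming a periodic solution with uniform estimates. See also \cite{Gournay} for pseudoholomorphic cylinders, and \cite{Ts18} for the exact value for Brody curves. The spaces in \cite{Ts09,MT,Ts18} have finite mean dimension. We also deform periodic solutions. The new point is that the number of their parameters can be doubled again and again, while the local volume stays bounded.

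Our examples obey no uniform curvature bound, so the theorem concerns bounds on volume alone. The method does not apply to minimal surfaces or hypersurfaces, and we have not tried to optimize $d(n)$.

\begin{rmk}
Transverse double points of special Lagrangians have been resolved with Lawlor necks \cite{Lawlor} by Butscher \cite{Butscher}, Y.-I.~Lee \cite{YLee}, D.~Lee \cite{DLee} and Joyce \cite{JIII,JV}. In particular, \cite{DLee} glues flat subtori of a Calabi--Yau torus. We rely on Joyce's theorem. As in the gluing along graphs of Chiu--Li--Lin \cite{CLL}, our linear problem is posed for $d^*$ on closed $1$-forms whose periods on the loops of the graph need not vanish. Our uniform estimate is proved by a compactness argument in the manner of Avellaneda--Lin \cite{AL}.
\end{rmk}

The proof is organized as follows. In Section~\ref{sec:models} we show that small necks bend a flat torus like point charges, and that the charges can be chosen to prescribe critical points of the potential along a codimension two subtorus. In Section~\ref{sec:chain} we pass a new flat torus through that subtorus. Local maxima and minima then become sites for new necks, of opposite charges. Prescribing one site costs a bounded number of charges, but the same site serves any number of nearby parallel tori. With a fixed large number of parallel tori in each generation, the number of necks doubles from one generation to the next. After $K$ generations we have $2^K$ handles, and the volume ratios are bounded at the scale $1/K$ (Prop.~\ref{prop:periodic}). In Section~\ref{sec:perturb} we prove that each handle of a periodic special Lagrangian contributes one parameter per period to the mean dimension (Thm.~\ref{thm:handles}).

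\section{Local models}\label{sec:models}

From now on $n\geq3$ and $X=\C^n/\Z[i]^n$. Submanifolds are immersed, and components and fundamental groups refer to the domain of the immersion. We call a compact special Lagrangian \emph{nodal} if its only self-intersections are transverse double points. If $u$ is a function on a domain in a flat Lagrangian, the graph of $du$ is $\{x+i\nabla u(x)\}$. We write $\Delta=\operatorname{div}\nabla$.

\subsection{Neck model}

Let $\Pi,\Pi'$ be transverse Lagrangian planes. There are an orthonormal basis $f_k$ of $\Pi$ and angles $\phi_k\in(0,\pi)$ such that the vectors $e^{i\phi_k}f_k$ span $\Pi'$. The sum $\Theta(\Pi,\Pi')=\sum\phi_k$ depends continuously on the pair, and
\[
\Theta(\Pi,\Pi')+\Theta(\Pi',\Pi)=n\pi .
\]
For special Lagrangian planes $\Theta\in\pi\Z$. We write $\Pi\to\Pi'$ if $\Theta(\Pi,\Pi')=\pi$, and call $\Pi$ the \emph{tail} and $\Pi'$ the \emph{head}. This is an open condition on pairs of special Lagrangian planes. When $n=3$, every transverse pair satisfies it in one of the two orders.

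If $\Pi\to\Pi'$, there is an embedded special Lagrangian $S^{n-1}\times\R$ asymptotic to $\Pi\cup\Pi'$, the Lawlor neck (\cite{Lawlor}, \cite[Example 6.11]{JV}). In $SU(n)$-coordinates with $\Pi=\R^n$, it is given by
\[
z_k=e^{i\psi_k(y)}\sqrt{a_k^{-1}+y^2}\;x_k,\qquad x\in S^{n-1},\ y\in\R,
\]
for suitable $a_k>0$, where
\[
\psi_k(y)=\int_{-\infty}^y\frac{a_k|s|\,ds}{(1+a_ks^2)\sqrt{\prod_j(1+a_js^2)-1}} .
\]
Take a large sphere in one of the two planes, oriented as the boundary of a ball, and lift it to the neck. The \emph{flux} of that end is the integral of $\im\Omega$ over any $n$-chain bounded by the lifted sphere. By Stokes' theorem it is well defined, and the two ends have opposite fluxes. As $y\to-\infty$ we have $\psi_k\sim|y|^{-n}/(n\sqrt{a_1\cdots a_n})$. Thus to leading order the end along $\Pi$ is the graph of a positive multiple of $x/|x|^n$. So the tail has flux $A>0$ and the head has flux $-A$. We call $A$ the \emph{weight}. Every positive weight occurs, by scaling.

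\begin{Def}
Let $N\subset X$ be a nodal special Lagrangian. A \emph{balanced system} on $N$ is a set $S$ of double points, each having a tail and a head, together with weights $A_p>0$ for $p\in S$, such that:
\begin{enumerate}
\item The graph whose vertices are the components of $N$ and whose edges are the points of $S$ is connected.
\item On each component, the measure
\[
\mu=\sum_{\text{tails}}A_p\delta_p-\sum_{\text{heads}}A_p\delta_p
\]
has total mass zero. We call $\mu$ the \emph{charge} of the component.
\end{enumerate}
\end{Def}

\begin{thm}[Joyce]\label{thm:joyce}
Given a balanced system on $N$, there are connected nodal special Lagrangians $L_t\subset X$, for small $t>0$, obtained from $N$ by connected sums at the points of $S$, with the following properties.
\begin{enumerate}
\item[(a)] As $t\to0$, $L_t\to N$ as currents, and smoothly away from $S$. For $p\in S$, the rescalings $t^{-1}(L_t-p)$ converge smoothly on compact sets to the Lawlor neck of weight $A_p$. The double points of $L_t$ correspond to those of $N$ outside $S$.
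\item[(b)] Suppose a component $P$ of $N$ is a flat subtorus, and let $\eta>0$. For large fixed $R$ and all small $t$, the part of $L_t$ corresponding to $P\setminus\bigcup_{p\in S}B(p,Rt)$ is the graph of $du_t$, where $u_t$ is a single-valued function with $|D^2u_t|\leq\eta$.
\end{enumerate}
\end{thm}

This is \cite[Thm.~7.10]{JIII} applied to Lawlor necks, as in \cite[\S9]{JV}. The results there hold for immersed submanifolds \cite[\S1]{JIII}. We recall how (a) and (b) are read off from the construction. Joyce first forms a Lagrangian $N_t$ by inserting the necks, scaled by $t$, and interpolating the potentials of their ends with those of $N$. It equals $N$ outside balls around $S$ whose radii tend to zero. At distance $r\gg t$ from $S$, its slope over $N$ tends to zero as $t\to 0$ and $t/r\to0$. Then $L_t$ is the graph over $N_t$ of an \emph{exact} form $df_t$, with $|df_t|\leq Ct^\kappa$ for some $\kappa>1$ \cite[Thm.~5.3]{JIII}. Since $L_t$ is calibrated and $N_t$ has bounded geometry at the scale $t$, Allard's theorem \cite{Allard} shows that this graph tends to zero smoothly at that scale. Finally, exactness of $df_t$ means that the closed form describing $L_t$ over $P$ has no periods.

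\subsection{The far field of the necks}

For a measure $\mu$ of total mass zero on a flat torus, let $G_\mu$ be the solution of $\Delta G_\mu=\mu$ with mean zero.

\begin{lem}\label{lem:farfield}
In Thm.~\ref{thm:joyce}(b), let $\mu$ be the charge of $P$. Then $t^{-n}du_t\to dG_\mu$ smoothly on compact subsets of $P\setminus S$.
\end{lem}

\begin{proof}
Fix $\eta$ small, depending on $n$, and a corresponding $R$. On each annulus $Rt\leq|x-p|\leq2Rt$ we use a cutoff function to interpolate between $u_t$ and one of its affine Taylor polynomials. This gives $\tilde u_t\in C^\infty(P)$, equal to $u_t$ outside the balls $B(p,2Rt)$, with $|D^2\tilde u_t|\leq C(n)\eta$. The pullback of $\im\Omega$ to its graph is $E_t\,dx$, where
\[
E_t=\im\det(I+iD^2\tilde u_t)=\Delta\tilde u_t+Q(D^2\tilde u_t),\qquad Q=-\sigma_3+\sigma_5-\cdots,
\]
and $\sigma_k$ are the elementary symmetric functions of the eigenvalues. The function $E_t$ is bounded and supported in the balls. The graph over $B(p,2Rt)$ is a chain bounded by a cross-section of the neck, so by (a),
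\[
\int_{B(p,2Rt)}E_t=t^n\big(\mu(\{p\})+o(1)\big).
\]
Hence $t^{-n}E_t\to\mu$ weakly as measures. Moreover
\[
\norm{D^2\tilde u_t}_{L^2}=\norm{\Delta\tilde u_t}_{L^2}\leq Ct^{n/2}+C(n)\eta^2\norm{D^2\tilde u_t}_{L^2},
\]
so $\int|D^2\tilde u_t|^2\leq Ct^n$.

As $Q$ is at least cubic, the functions $t^{-n}Q(D^2\tilde u_t)$ are bounded in $L^1$. They tend to zero in $L^1$ on compact subsets of $P\setminus S$, where $D^2u_t\to0$ uniformly. So any weak limit is supported on $S$. Let $\chi$ be a fixed cutoff function, equal to one near $p$ and to zero near the other points of $S$. The divergence identity $k\sigma_k(D^2u)=\partial_j(\sigma_k^{jl}\partial_lu)$, where $\sigma_k^{jl}$ is the derivative of $\sigma_k$ in the matrix entries, gives
\[
\Big|\int\chi\,Q(D^2\tilde u_t)\Big|\leq C\sup_{\operatorname{supp}\nabla\chi}|\nabla u_t|\int|D^2\tilde u_t|^2=o(t^n).
\]
Thus the weak limits vanish, and $\Delta(t^{-n}\tilde u_t)\to\mu$ weakly, with bounded total variation. Normalizing $\tilde u_t$ to have mean zero, we get $t^{-n}\tilde u_t\to G_\mu$ in $L^1$. Away from $S$, the equation $E_t=0$ can be written as $a_t^{jl}\partial_j\partial_lu_t=0$ with $a_t^{jl}\to\delta^{jl}$ smoothly. Interior estimates now give smooth convergence.
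\end{proof}

\subsection{Prescribing critical points}

Consider $P=T^2\times T^{n-2}=\R^n/\Z^n$, with coordinates $(v,\xi)$, and the subtori $\Sigma=\{v=0\}$ and $\Sigma'=\{v=v_0\}$, where $v_0\neq0$ in $T^2$. The gradient and the Hessian of a function of $\xi$ have in total
\[
c=\tfrac12(n-2)(n+1)
\]
components.

\begin{lem}\label{lem:interpolation}
Let $\xi_1,\dots,\xi_k\in\Sigma'$ be distinct, and let $m>ck$. For an open dense set of $(y_1,\dots,y_m)\in\Sigma^m$, the gradients and Hessians of $G_\nu|_{\Sigma'}$ at $\xi_1,\dots,\xi_k$ can be prescribed arbitrarily, by choosing a measure $\nu$ of total mass zero on $\{y_1,\dots,y_m\}$.
\end{lem}

\begin{proof}
Let $H_y$ be the restriction to $\Sigma'$ of the Green function of $P$ with pole $y\in\Sigma$. It is real analytic in $(y,\xi)$, and
\[
H_y(\xi)=\sum_{\zeta\in\Z^{n-2}}h_\zeta\, e^{2\pi i\zeta\cdot(\xi-y)} .
\]
For $\zeta\neq0$, the number $-h_\zeta$ is the value at $v_0$ of the Green function of $-\Delta+4\pi^2|\zeta|^2$ on $T^2$. In particular it is positive.

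Let $\mathcal J:C^\infty(\Sigma')\to\R^{ck}$ be the surjection recording the gradients and Hessians. Suppose $\ell$ is a linear functional on $\R^{ck}$ such that $\ell(\mathcal JH_y)$ is independent of $y$. Then all Fourier coefficients of the distribution $\ell\circ\mathcal J$ with $\zeta\neq0$ vanish. This distribution has finite support, so it is zero, and $\ell=0$. Hence the vectors $\mathcal JH_y$ lie in no affine hyperplane, and some $ck+1$ of them are affinely independent. Affine independence of $\mathcal JH_{y_1},\dots,\mathcal JH_{y_{ck+1}}$ is the nonvanishing of a real analytic determinant, so it holds on an open dense set. It implies the conclusion.
\end{proof}

The next lemma will tell us which sheet is the tail at the resulting double points.

\begin{lem}\label{lem:type}
Let $\Pi=\{x+iHx\}$ be a special Lagrangian plane, where $H$ is a small symmetric matrix, and let $\Pi'=i\R^2\times\R^{n-2}$. If the lower right $(n-2)\times(n-2)$ block of $H$ is negative definite, then $\Pi\to\Pi'$. If it is positive definite, then $\Pi'\to\Pi$.
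\end{lem}

\begin{proof}
For any symmetric $H$, the graph is transverse to $\Pi'$ exactly when this block is invertible. On the set of such $H$, the quantity $\Theta(\Pi,\Pi')+\tr\arctan H$ is continuous. It lies in $\pi\Z$, being a value of the phase of $\Pi'$. So it is constant on each of the two convex sets where the block is definite. Evaluating at $H=-\varepsilon I$ and $H=\varepsilon I$ gives $\pi$ and $(n-1)\pi$ respectively. Finally, $\tr\arctan H=0$ if $\Pi$ is special Lagrangian and $H$ is small.
\end{proof}

\section{Special Lagrangians with many handles}\label{sec:chain}

\begin{Def}
A compact connected special Lagrangian $L$ in a flat torus \emph{has $M$ handles} if its domain contains disjoint embedded spheres $S_1,\dots,S_M$ of dimension $n-1$ and loops $\gamma_1,\dots,\gamma_M$ such that:
\begin{itemize}
\item each $\gamma_j$ is contractible in the ambient torus;
\item $\gamma_j$ crosses $S_j$ once, transversally, and misses the other spheres.
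\end{itemize}
\end{Def}

\subsection{A chain of flat tori}

Fix an integer $K\geq2$ and write $\C^n=\C^2\times\C^{n-2}$. For odd $g$ put $E_g=\R^2$ and $e_g=(1,0)$. For even $g$ put $E_g=i\R^2$ and $e_g=(i,0)$. Define $o_g\in\C^2$ by $o_1=0$ and $o_{g+1}=o_g+e_g/K$. Let $P_g$ and $\Sigma_g$ be the images in $X$ of
\[
(o_g+E_g)\times\R^{n-2}\qquad\text{and}\qquad\{o_g\}\times\R^{n-2}.
\]
Then $P_g$ is a flat special Lagrangian torus. It contains $\Sigma_g$ and $\Sigma_{g+1}$ at distance $1/K$ from each other, and $P_g\cap P_{g+1}=\Sigma_{g+1}$. Let $U_g\subset P_g$ be the closed tubular neighbourhood of $\Sigma_{g+1}$ of radius $1/(4K)$. The normal translates of $P_g$ are
\[
P_g(b,h)=P_g+(b,ih),\qquad b\in iE_g,\quad h\in\R^{n-2},
\]
and we identify them with $P_g$ by the translation.

We will use
\[
q=4c+1
\]
translates of each $P_g$, all with the same $h$. Let $N$ be nodal. By Sard's theorem, almost every translate is transverse to $N$ and misses its double points. By Fubini's theorem, $N\cup\bigcup_kP_g(b_k,h)$ is therefore nodal for almost every $(h,b_1,\dots,b_q)$.

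To keep track of volume, put $r=1/(5K)$. Fix a smooth function $0\leq\varphi\leq1$, equal to one on $B(0,r)$ and supported in $B(0,2r)$, and set
\[
V_N(x)=\int_N\varphi(y-x)\,d\vol(y),\qquad x\in X .
\]
In Thm.~\ref{thm:joyce} we have $V_{L_t}\to V_N$ uniformly, because the volume form is the restriction of $\re\Omega$. The lifts to $\C^n$ of the tori $P_g$ with $g\leq K$ odd are parallel planes at mutual distance at least $1/K>4r$. The same is true for $g$ even. Therefore
\begin{equation}\label{eq:twosheets}
\sum_{g=1}^KV_{P_g}\leq2\,\omega_n(2r)^n,
\end{equation}
where $\omega_n$ is the volume of the unit ball of $\R^n$.

\subsection{Doubling the number of necks}

\begin{prop}\label{prop:induction}
There are constants $C_0,C_1$, depending only on $n$, such that the following holds for $1\leq g\leq K$. Let $\mu_1,\dots,\mu_q$ be measures of total mass zero, supported on a common set of $q2^g$ points of $\Sigma_g$, and let $\delta>0$. Then there is a connected nodal special Lagrangian $L\subset X$ such that:
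\begin{enumerate}
\item[(i)] For $k=1,\dots,q$, $L$ contains the graph of an exact form $du_k$ over $U_g\subset P_g(b_k,h)$. Here $|b_k|,|h|<\delta$, and for some $\tau>0$ independent of $k$,
\[
\norm{du_k}_{C^2(U_g)}<\delta,\qquad\norm{\tau^{-1}du_k-dG_{\mu_k}}_{C^2(U_g)}<\delta .
\]
\item[(ii)] $\sup_X\big(V_L-q\sum_{j\leq g}V_{P_j}\big)<C_0r^n$.
\item[(iii)] The image of $\pi_1(L)$ in $\pi_1(X)$ has index at most $C_1$.
\item[(iv)] If $g\geq2$, then $L$ has $2^g$ handles.
\end{enumerate}
\end{prop}

\begin{proof}
We first explain how (i) will be obtained, and then argue by induction on $g$.

\medskip\noindent\emph{Step 1: reduction to a balanced system.}
Call the given points $z_j$, and write
\[
\mu_k(\{z_j\})=A_{kj}^+-A_{kj}^-,\qquad A_{kj}^\pm>0 .
\]
There is $\delta'\in(0,1/(2K))$ such that, whenever the points $p_{kj}^\pm\in P_g$ are within $\delta'$ of $z_j$, the measures
\[
\mu_k'=\sum_j\big(A_{kj}^+\delta_{p_{kj}^+}-A_{kj}^-\delta_{p_{kj}^-}\big)
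\]
satisfy $\|dG_{\mu_k'}-dG_{\mu_k}\|_{C^2(U_g)}<\delta/2$. Suppose a nodal $N$ has components $P_g(b_k,h)$ with $|b_k|,|h|<\delta$, and carries a balanced system giving them such charges $\mu_k'$. By Lemma~\ref{lem:farfield}, $L=L_t$ then satisfies (i) for small $t$, with $\tau=t^n$.

\medskip\noindent\emph{Step 2: the case $g=1$.}
Rational special Lagrangian planes are dense among all special Lagrangian planes. Indeed, $SU(n)$ is generated by its coordinate subgroups $SU(2)\cong S^3$, in which the rational points are dense. So we can fix pairwise transverse rational special Lagrangian planes $\Pi_l$ close to $e^{il\pi/n}\R^n$, with
\[
\R^n=\Pi_0\to\Pi_1\to\dots\to\Pi_{n-1}\to\Pi_0 .
\]
Through each of the $2q$ points $z_j$, take a subtorus $B_j^+$ parallel to $\Pi_1$ and a subtorus $B_j^-$ parallel to $\Pi_{n-1}$. Also take one subtorus parallel to $\Pi_l$ for each $2\leq l\leq n-2$. Translate these auxiliary tori by small generic vectors, and add the tori $P_1(b_k,h)$ for small generic $(h,b_1,\dots,b_q)$. The union $N$ is nodal.

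The torus $P_1(b_k,h)$ meets $B_j^\pm$ at a point $p_{kj}^\pm$ near $z_j$. It is the tail at $p_{kj}^+$ and the head at $p_{kj}^-$. Give these points the weights $A_{kj}^\pm$, and put
\[
a_j^\pm=\sum_kA_{kj}^\pm,\qquad a=\sum_ja_j^+=\sum_ja_j^- .
\]
Transverse subtori always meet. So for each pair $(j,j')$ we can choose a path of double points from $B_j^+$ to $B_{j'}^-$, passing in order through the tori parallel to $\Pi_2,\dots,\Pi_{n-2}$. For $n=3$ this is a single point of $B_j^+\cap B_{j'}^-$. Add $a_j^+a_{j'}^-/a$ to the weight of each point on the path. The result is a balanced system, and Step 1 gives (i).

The number and the directions of the auxiliary tori depend only on $n$. So their total contribution to $V_N$ is at most $(C_0-1)r^n$ for a suitable $C_0$. This gives (ii), once $b_k$, $h$ and then $t$ are small. The image of $\pi_1(L)$ contains the lattices of $\Pi_0$ and $\Pi_1$, which gives (iii).

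\medskip\noindent\emph{Step 3: from $g$ to $g+1$.}
We are given $q2^{g+1}$ points $z_j\in\Sigma_{g+1}$, the measures $\mu_k$, and $\delta$. Take $\delta'$ from Step 1, and choose distinct points $\xi_j^\pm\in\Sigma_{g+1}$ within $\delta'/2$ of $z_j$. Divide the indices $j$ into $q$ groups $J_1,\dots,J_q$ of size $2^{g+1}$. Each group has $2^{g+2}$ points $\xi_j^\pm$, and
\[
c\,2^{g+2}<q\,2^g .
\]
We apply Lemma~\ref{lem:interpolation} in $P_g$ to each group, and intersect the $q$ open dense sets. This gives measures $\nu_1,\dots,\nu_q$ of total mass zero on a common set of $q2^g$ points of $\Sigma_g$, such that $f_l=G_{\nu_l}|_{\Sigma_{g+1}}$ satisfies
\[
\nabla f_l(\xi_j^\pm)=0,\qquad D^2f_l(\xi_j^\pm)=\pm I,\qquad j\in J_l .
\]
Now apply the induction hypothesis to the $\nu_l$, with a tolerance $\delta_1$ that is small in terms of all the choices so far. We obtain $L'$, with data $\tau'$, $h'$, $b_l'$, $u_l'$. Choose $(h,b_1,\dots,b_q)$ generically, subject to
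\[
|b_k|<\delta_1,\qquad|h-h'|<\delta_1\min(1,\tau'),
\]
so that $N=L'\cup\bigcup_kP_{g+1}(b_k,h)$ is nodal.

Write the points of $U_g$ as $(o_{g+1}+v,\xi)$, with $v\in E_g$ and $|v|\leq1/(4K)$. The graph $\Gamma_l\subset L'$ of $du_l'$ consists of the points
\[
\big(o_{g+1}+v+b_l'+i\nabla_vu_l',\ \ \xi+ih'+i\nabla_\xi u_l'\big).
\]
Since $b_l'+i\nabla_vu_l'\in E_{g+1}$ and $b_k\in E_g$, such a point lies on $P_{g+1}(b_k,h)$ if
\begin{equation}\label{eq:crossing}
v=b_k,\qquad\nabla_\xi u_l'(b_k,\xi)=h-h' .
\end{equation}
The map $\xi\mapsto\big(\nabla_\xi u_l'(b_k,\xi)-h+h'\big)/\tau'$ differs from $\nabla f_l$ by $O(\delta_1)$ in $C^1$, with a constant depending only on $\nu_l$ and $K$. So for small $\delta_1$ it has a zero close to $\xi_j^\pm$ for each $j\in J_l$, at which $\pm D^2_\xi u_l'$ is positive definite. This holds for all $k$ at once.

We have thus found, for every $k$ and $j$, distinct points
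\[
p_{kj}^\pm\in L'\cap P_{g+1}(b_k,h)
\]
within $\delta'$ of $z_j$. By Lemma~\ref{lem:type}, the flat torus is the tail at $p_{kj}^+$ and the head at $p_{kj}^-$. Give these points the weights $A_{kj}^\pm$. The $k$-th torus has charge $\mu_k'$, of total mass zero. The only other component is $L'$, so its charge also has total mass zero. The system is balanced, and Step 1 gives (i) for $L=L_t$.

For (ii), note that $V_{P_{g+1}(b_k,h)}$ differs from $V_{P_{g+1}}$ by $O(\delta_1)$, and that $V_{L_t}\to V_N$. So in each generation we can arrange that the supremum in (ii) increases by less than $2^{-g-1}r^n$. Likewise, in Step 2 we can arrange that it is less than $(C_0-\frac12)r^n$. The induction therefore proves (ii) in the stronger form with $(C_0-2^{-g})r^n$ on the right. Property (iii) persists, since removing balls from $L'$ does not change its fundamental group.

For (iv), consider the $2^{g+2}$ necks joining $\Gamma_1$ to $P=P_{g+1}(b_1,h)$, and fix one of them, at $p_0$. For any other such neck, at $p$, join $p$ to $p_0$ by a path in $\Gamma_1$. By \eqref{eq:crossing}, a lift of this path to $\C^n$ has both endpoints on the same lift of $P$. So we can return from $p_0$ to $p$ along $P$ in such a way that the loop is contractible in $X$. Both paths can be chosen to avoid all other necks. This gives a loop in $L$ passing once through the neck at $p$, once through the neck at $p_0$, and through no other neck of this generation. Together with the cross-sections of the necks at the points $p\neq p_0$, these loops form $2^{g+2}-1\geq2^{g+1}$ handles.
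\end{proof}

\begin{prop}\label{prop:periodic}
There is $d_0=d_0(n)$ with the following property. For every $K\geq2$ there are a lattice $\Lambda\subset\C^n$ of covolume at most $C_1(5K)^{2n}$, and a connected nodal special Lagrangian $L\subset\C^n/\Lambda$ with $2^K$ handles, such that $\pi_1(L)\to\Lambda$ is onto and the preimage of $L$ in $\C^n$ has volume at most $d_0$ in every unit ball. For $n=3$, $L$ can be taken embedded.
\end{prop}

\begin{proof}
Take $L$ from Prop.~\ref{prop:induction} with $g=K$. If $n=3$, every double point has a tail and a head. Since $L$ is connected, any weights on the set of all double points form a balanced system. So one more application of Thm.~\ref{thm:joyce} makes $L$ embedded. This preserves (ii)--(iv), as the spheres and loops can be moved off the double points.

By (ii) and \eqref{eq:twosheets}, $L$ has volume at most $d_0r^n$ in every ball of radius $r$, where $d_0=C_0+2^{n+1}q\,\omega_n$. Lift $L$ to the cover of $X$ defined by the image of $\pi_1(L)$, and dilate by $1/r=5K$.
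\end{proof}

\section{Perturbing a periodic special Lagrangian}\label{sec:perturb}

We recall the definition of mean dimension \cite{Gromov,LW}. For a compact metric space, $\Widim_\varepsilon$ is the least dimension of a polyhedron to which it maps continuously with all fibres of diameter less than $\varepsilon$. By Lebesgue's covering theorem,
\begin{equation}\label{eq:cube}
\Widim_\varepsilon\big([0,\varepsilon]^m,\ell^\infty\big)=m .
\end{equation}
Let $Y$ be a compact translation invariant space of closed subsets of $\C^n$, with a metric $\rho$. For $D\subset\C^n$ put $\rho_D(y,y')=\sup_{v\in D}\rho(y-v,y'-v)$. Then
\[
\mdim Y=\lim_{\varepsilon\to0}\lim_{R\to\infty}\frac{\Widim_\varepsilon(Y,\rho_{RD})}{\vol(RD)},
\]
where $D$ is any parallelepiped. This does not depend on $\rho$ or $D$, and it does not increase on passing to a closed invariant subset.

Throughout this section, $L\subset\C^n/\Lambda$ is a fixed connected nodal special Lagrangian with $M$ handles, such that $\pi_1(L)\to\Lambda$ is onto. Constants may depend on $L$. The corresponding cover $\tilde L$ is connected and properly immersed in $\C^n$. By Weinstein's theorem, the immersion extends to a $\Lambda$-equivariant symplectic immersion $\Psi$ of a uniform neighbourhood of the zero section of $T^*\tilde L$. If $L$ is embedded, then $\Psi$ can be taken to be an embedding.

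A small closed $1$-form $\beta$ on $\tilde L$ defines a proper Lagrangian immersion $\iota_\beta=\Psi\circ\beta$, with image $L^\beta$ and induced metric $g_\beta$. Put $F(\beta)=\iota_\beta^*\im\Omega$, fix $\alpha\in(0,1)$, and define
\begin{align*}
\mathcal B(\delta)&=\{\beta:\ d\beta=0,\ F(\beta)=0,\ \norm{\beta}_{C^{2,\alpha}(\tilde L)}\leq\delta\},\\
Y(\delta)&=\{L^\beta+v:\ \beta\in\mathcal B(\delta),\ v\in\C^n\}.
\end{align*}
Locally $F(du)=0$ is a second order elliptic equation with the solution $u=0$. So for small $\delta$ the elements of $\mathcal B(\delta)$ are smooth, with $\norm\beta_{C^k}\leq C_k\norm\beta_{C^{2,\alpha}}$, and $\mathcal B(\delta)$ is compact in $C^\infty_{loc}$. As $v$ may be restricted to a fundamental domain of $\Lambda$, the space $Y(\delta)$ is compact too.

\begin{thm}\label{thm:handles}
For all small $\delta>0$,
\[
\mdim Y(\delta)\geq\frac{M}{\vol(\C^n/\Lambda)} .
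\]
\end{thm}

\begin{proof}[Proof of Thm.~\ref{thm:main}, assuming Thm.~\ref{thm:handles}]
Take $L$ from Prop.~\ref{prop:periodic}. For $\delta$ small, depending on $K$, the volume of $\iota_\beta$ in a unit ball is at most twice that of $\iota_0$ in the concentric ball of radius $2$. Hence $Y(\delta)\subset\mathcal S_n(d)$, where $d=C(n)d_0$ is independent of $K$. The members of $Y(\delta)$ are smooth, connected and properly immersed, and embedded if $n=3$. Finally,
\[
\mdim Y(\delta)\geq\frac{2^K}{C_1(5K)^{2n}}\longrightarrow\infty\qquad\text{as }K\to\infty. \qedhere
\]
\end{proof}

It remains to prove Thm.~\ref{thm:handles}.

\subsection{Linear analysis}

The spheres $S_j$ and the loops $\gamma_j$ lift to spheres $S_{j,\lambda}$ and closed loops $\gamma_{j,\lambda}$ in $\tilde L$, indexed equivariantly by $\lambda\in\Lambda$, so that $\gamma_{j,\lambda}$ crosses $S_{j,\lambda}$. Lifting the Thom forms of thin collars of the $S_j$, we obtain compactly supported closed $1$-forms $\theta_{j,\lambda}$ dual to these loops. For a bounded family of real numbers $a=(a_{j,\lambda})$, with supremum norm $|a|$, put $\theta_a=\sum a_{j,\lambda}\theta_{j,\lambda}$. Then
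\[
\int_{\gamma_{j,\lambda}}\theta_a=a_{j,\lambda},\qquad\norm{\theta_a}_{C^k}\leq C_k|a| .
\]
For a positive integer $R$ let $L_R=\tilde L/R\Lambda$. We call an object \emph{$R$-periodic} if it is invariant under $R\Lambda$.

\begin{prop}\label{prop:linear}
There are $\delta_0,C_2>0$, independent of $R$, with the following property. Let $\beta\in\mathcal B(\delta_0)$ and $a$ be $R$-periodic, and let $\theta_a+dw$ be the $g_\beta$-harmonic form on $L_R$ in the class of $\theta_a$. Then
\[
\norm{\theta_a+dw}_{C^{2,\alpha}}\leq C_2|a| .
\]
\end{prop}

The estimate is uniform because of the following cancellation, which gains one derivative on test functions.

\begin{lem}\label{lem:cancel}
For $\beta\in\mathcal B(\delta)$ with $\delta$ small, and $\psi\in C_c^\infty(\C^n)$,
\[
\Big|\int_{\tilde L}\big\langle\theta_{j,\lambda},d(\psi\circ\iota_\beta)\big\rangle_{g_\beta}\,d\vol_{g_\beta}\Big|\leq C\sup|D^2\psi| .
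\]
\end{lem}

\begin{proof}
Let $\ell$ be a real affine function on $\C^n$, with gradient $v$. The contraction of $\re\Omega$ with a normal vector restricts to zero on a special Lagrangian. Hence
\[
*\,d(\ell\circ\iota_\beta)=\iota_\beta^*(v\lrcorner\re\Omega).
\]
This is the pullback of a constant form, so it is exact on $\tilde L$. Since $\theta_{j,\lambda}$ is closed and compactly supported, the integral vanishes when $\psi$ is replaced by $\ell$. Now subtract from $\psi$ its affine Taylor polynomial at a point of $\iota_\beta(\operatorname{supp}\theta_{j,\lambda})$, a set of uniformly bounded diameter.
\end{proof}

\begin{proof}[Proof of Prop.~\ref{prop:linear}]
Regard $w$ as a function on $\tilde L$, let $\dist$ be the distance of $g_0$, and put
\[
[w]=\sup_{x,y\in\tilde L}\frac{|w(x)-w(y)|}{(1+\dist(x,y))^{1/2}} .
\]
Local Schauder estimates for $d^*(\theta_a+dw)=0$ give $\norm{dw}_{C^{2,\alpha}}\leq C([w]+|a|)$. So it suffices to prove that $[w]\leq C|a|$ when $\delta_0$ is small.

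If this fails, there are sequences $R_k,\beta_k,a_k,w_k$ with
\[
\norm{\beta_k}_{C^{2,\alpha}}\to0,\qquad|a_k|\to0,\qquad[w_k]=1 .
\]
Choose $x_k,y_k$ at which the quotient defining $[w_k]$ is at least $1/2$, and let $s_k=\dist(x_k,y_k)$. Translating by $\Lambda$ and adding constants, we may assume that $x_k$ stays in a compact set and $w_k(x_k)=0$. After passing to a subsequence, there are two cases.

\medskip\noindent\emph{Case 1: $s_k$ is bounded.}
Then $w_k$ subconverges locally smoothly to a nonconstant harmonic function $w$ on $(\tilde L,g_0)$, with $[w]\leq1$. For $\lambda\in\Lambda$ the function $\dist(x,x+\lambda)$ is periodic, hence bounded. So $w(\cdot+\lambda)-w$ is a bounded harmonic function. On a connected abelian cover of a compact manifold such a function is constant \cite{LS}. The constant is zero, as $w$ grows sublinearly. Thus $w$ descends to $L$ and is constant, a contradiction.

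\medskip\noindent\emph{Case 2: $s_k\to\infty$.}
The equivariant map $\iota_0:\tilde L\to\C^n$ is a quasi-isometry, since $\tilde L$ is connected and $\Lambda$ acts properly and cocompactly on both sides. For $z\in\C^n$ choose $x\in\tilde L$ with $|\iota_0(x)-s_kz|\leq C$, and set $W_k(z)=s_k^{-1/2}w_k(x)$. Then
\[
|W_k(z)-W_k(z')|\leq C\big(|z-z'|+s_k^{-1}\big)^{1/2},\qquad W_k(0)\to0 .
\]
So $W_k$ subconverges locally uniformly to a continuous function $W$ with $|W(z)|\leq C|z|^{1/2}$. Moreover
\begin{equation}\label{eq:blowdown}
s_k^{-1/2}w_k(x)-W\big(\iota_0(x)/s_k\big)\longrightarrow0,
\end{equation}
uniformly on regions $|\iota_0(x)|=O(s_k)$. At a limit point of $\iota_0(y_k)/s_k$ we have $|W|\geq1/2$, so $W$ is not constant.

Let $\psi\in C_c^\infty(\C^n)$ and $\psi_k=\psi(\iota_{\beta_k}/s_k)$. Since $\theta_{a_k}+dw_k$ is coclosed,
\[
\int_{\tilde L}w_k\,\Delta\psi_k=\int_{\tilde L}\langle\theta_{a_k},d\psi_k\rangle
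\]
in the metric $g_{\beta_k}$. Only $O(s_k^{2n})$ of the forms $\theta_{j,\lambda}$ meet the support of $\psi_k$. By Lemma~\ref{lem:cancel}, the right side is therefore $O(s_k^{2n-2})$. Since $\iota_{\beta_k}$ is minimal,
\[
\Delta\psi_k=s_k^{-2}\tr\big(T_k\,D^2\psi(\iota_{\beta_k}/s_k)\big),
\]
where $T_k$ is the orthogonal projection of $\R^{2n}$ onto the tangent plane. As $k\to\infty$, $T_k$ converges uniformly to the tangent projection $T$ of $\iota_0$, and $g_{\beta_k}$ converges uniformly to $g_0$.

Divide the identity by $s_k^{2n-3/2}$, and split the left side over the translates of a fundamental domain in $\tilde L$. By \eqref{eq:blowdown} this gives a Riemann sum, and in the limit
\[
\int_{\C^n}W\,\tr(\bar T\,D^2\psi)=0,\qquad\text{where }\ \bar T=\int_LT\,d\vol .
\]
The matrix $\bar T$ is positive definite. Otherwise some nonzero linear function would be constant on $\iota_0(\tilde L)$, which is $\Lambda$-invariant. So $W$ is harmonic after a linear change of coordinates. It grows sublinearly, hence is constant, a contradiction.
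\end{proof}

\subsection{Nonlinear continuation}

Fix a small $\delta\leq\delta_0$, and let $\varepsilon_0=\delta/(2C_2)$.

\begin{lem}\label{lem:nonlinear}
For every $R$ there is a continuous map $a\mapsto\beta(a)\in\mathcal B(\delta)$, defined for $R$-periodic $a$ with $|a|\leq\varepsilon_0$, such that $\int_{\gamma_{j,\lambda}}\beta(a)=a_{j,\lambda}$ for all $j$ and $\lambda$.
\end{lem}

\begin{proof}
On the compact manifold $L_R$, the map $F$ sends small closed $C^{2,\alpha}$ forms smoothly to $C^{1,\alpha}$ forms of top degree with integral zero. Let $\mathcal M_R$ be its zero set in the open ball of radius $\delta$. By McLean's computation \cite{McLean}, the derivative of $F$ at $\beta\in\mathcal M_R$ is
\[
\dot\beta\longmapsto\pm\, d*_{g_\beta}\dot\beta,
\]
which is an isomorphism on exact forms. So $\mathcal M_R$ is a manifold, its tangent space at $\beta$ consists of the $g_\beta$-harmonic forms, and $\beta\mapsto[\beta]\in H^1(L_R,\R)$ is a local diffeomorphism.

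The harmonic representative of $[\theta_a]$ thus defines a smooth vector field on $\mathcal M_R$, linear in $a$. By Prop.~\ref{prop:linear}, its $C^{2,\alpha}$ norm is at most $C_2|a|\leq\delta/2$. Consider the integral curve starting at $0$. Up to time one it is Lipschitz and stays in the closed ball of radius $\delta/2$, in which the zero set of $F$ is complete. It therefore exists up to time one, and we let $\beta(a)$ be its endpoint. This depends continuously on $a$, and $[\beta(a)]=[\theta_a]$.
\end{proof}

\subsection{Counting parameters}

\begin{lem}\label{lem:injective}
For small $\delta$, the map $\beta\mapsto L^\beta$ is injective on $\mathcal B(\delta)$.
\end{lem}

\begin{proof}
Choose $x_0\in\tilde L$ which is not mapped to a double point. For small $\delta$, every point of a fixed small neighbourhood of $\iota_0(x_0)$ has at most one preimage under $\Psi$ among the covectors of length at most $\delta$. So $L^\beta=L^{\beta'}$ implies $\beta=\beta'$ near $x_0$. Locally $\beta-\beta'=du$, where $u$ solves a linear second order elliptic equation with smooth coefficients and no zeroth order term. By unique continuation, $\beta=\beta'$ on all of $\tilde L$.
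\end{proof}

\begin{proof}[Proof of Thm.~\ref{thm:handles}]
The map $\beta\mapsto L^\beta$ is continuous and injective on the compact space $\mathcal B(\delta)$, so its inverse is uniformly continuous. Hence there is $\varepsilon>0$ such that
\[
\rho(L^\beta,L^{\beta'})<\varepsilon\quad\Longrightarrow\quad\Big|\int_{\gamma_{j,0}}(\beta-\beta')\Big|<\varepsilon_0\quad\text{for all }j .
\]
Let $D$ be the closed parallelepiped spanned by a basis of $\Lambda$. Then $RD$ contains a representative of each class in $\Lambda/R\Lambda$. Translating by these representatives, we find that in Lemma~\ref{lem:nonlinear},
\[
\rho_{RD}\big(L^{\beta(a)},L^{\beta(a')}\big)<\varepsilon\quad\Longrightarrow\quad|a-a'|<\varepsilon_0 .
\]
The $R$-periodic families $a$ with entries in $[0,\varepsilon_0]$ form a cube of dimension $MR^{2n}$. Take a continuous map from $Y(\delta)$ to a polyhedron whose fibres have $\rho_{RD}$-diameter less than $\varepsilon$. Composing it with $a\mapsto L^{\beta(a)}$ gives a map on the cube whose fibres are compact and have diameter less than $\varepsilon_0$. By \eqref{eq:cube},
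\[
\Widim_\varepsilon\big(Y(\delta),\rho_{RD}\big)\geq MR^{2n}.
\]
Since $\varepsilon$ is independent of $R$, the theorem follows.
\end{proof}

\begin{proof}[Proof of Cor.~\ref{cor:codim}]
Write $\R^m=\C^n\times\R^l$, take $L$ from Prop.~\ref{prop:periodic}, and consider all translates of the sets
\[
\bigcup_{\zeta\in\Z^l}L^{\beta_\zeta}\times\{\zeta\},\qquad\beta_\zeta\in\mathcal B(\delta).
\]
They are calibrated by the pullback of $\re\Omega$, and have volume at most $2^l\,d(n)$ in every open unit ball. The preceding proof applies to the compact space $\mathcal B(\delta)^{\Z^l}$ and the parallelepiped $D\times[0,1]^l$, with a cube of dimension $MR^{2n+l}$. It gives the same lower bound $2^K/(C_1(5K)^{2n})$. These sets are associative when $(n,m)=(3,7)$ and Cayley when $(n,m)=(4,8)$, see \cite{HL}.
\end{proof}

\end{document}
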